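# Simple closed curves determine a flat metric among all geodesic currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchin, Leininger and Rafi proved that the lengths of simple closed curves determine a quadratic-differential metric among quadratic-differential metrics. We prove that they determine it among all geodesic currents. More generally, the simple length spectrum of any current determines its restriction to the non-closed simple geodesics. A non-atomic current is determined by its simple length spectrum if and only if it is carried by simple geodesics.

## 1. Introduction

Let $S=\mathbb H^2/\Gamma$ be a closed oriented hyperbolic surface; punctures are discussed in §10. Let $\mathcal S$ be the set of essential simple closed curves, and $\mathsf{Flat}(S)$ the space of unit-area metrics defined by holomorphic quadratic differentials. A *current* is a $\Gamma$-invariant Radon measure on the space $G$ of unoriented geodesics of $\mathbb H^2$. We write $i$ for Bonahon's continuous intersection form [Bo]. Each $q\in\mathsf{Flat}(S)$, with directional foliations $F_\theta$, has a Liouville current
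$$L_q=\tfrac12\int_0^\pi F_\theta\,d\theta ,$$
and $i(L_q,\gamma)=\ell_q(\gamma)$ for every closed curve $\gamma$ [DLR].

### Previous results

The main theorem of Duchin–Leininger–Rafi [DLR] says that the lengths of the curves in $\Sigma\subset\mathcal S$ separate the points of $\mathsf{Flat}(S)$ if and only if $\Sigma$ is dense in $\mathcal{PMF}$. Fu [Fu] proved the same for strata of large dimension. Loving [Lo] showed that metrics defined by $k$-differentials are distinguished from one another by the lengths of "$k$-simple" curves, a class that contains all their cylinder curves. In these theorems both metrics lie in the same finite-dimensional family.

The rigidity theorems for larger families use all closed curves. This is so for currents (Otal [Ot]), for nonpositively curved Euclidean cone metrics (Bankovic–Leininger [BL]), and for nonpositively curved Riemannian cone metrics (Constantine [Co]). Simple curves do not separate currents in general, since distinct closed curves can meet every simple curve equally often [Le, PX].

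### New results

Write $\mu\sim\nu$ if $i(\mu,\alpha)=i(\nu,\alpha)$ for all $\alpha\in\mathcal S$. A geodesic is *simple* if it crosses none of its $\Gamma$-translates. Let $\mu_*$ be the restriction of $\mu$ to the simple geodesics that do not project to closed geodesics.

Let $\mathcal Z$ be the cone of currents carried by simple geodesics. It is infinite-dimensional and contains all sums and integrals of measured laminations. In particular it contains every $L_q$ and all the mixed structures of [DLR].

**Theorem A.** *Let $\mu,\nu$ be currents.*

1. *If $\mu\sim\nu$, then $\mu_*=\nu_*$.*
2. *If $\mu\sim\nu$ and $\mu,\nu\in\mathcal Z$, then $\mu=\nu$.*
3. *There is a purely atomic current $\kappa$ with $\mu\sim\mu_*+\kappa$.*

Part (3) shows that (1) is optimal: $\mu_*$ is the largest non-atomic part of $\mu$ that simple curves determine.

**Corollary B.** *A non-atomic current is determined among all currents by its intersection numbers with simple closed curves if and only if it lies in $\mathcal Z$.*

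*Proof.* Suppose $\nu\in\mathcal Z$ is non-atomic and $\mu\sim\nu$. By (1), $\mu_*=\nu$. So $\mu-\nu$ is a current with zero intersection with every simple curve. Finitely many simple curves fill $S$, so $\mu=\nu$. If $\nu$ is non-atomic and $\nu\notin\mathcal Z$, then $\nu-\nu_*$ is nonzero and non-atomic, so the current $\nu_*+\kappa$ from (3) differs from $\nu$. ∎

Since $L_q$ is non-atomic, we obtain the following strengthening of the main theorem of [DLR].

**Corollary C.** *For $\Sigma\subset\mathcal S$ the following are equivalent.*

- (a) *$\Sigma$ is dense in $\mathcal{PMF}$.*
- (b) *Lengths of curves in $\Sigma$ separate the points of $\mathsf{Flat}(S)$.*
- (c) *Intersection numbers with $\Sigma$ separate the points of $\mathcal Z$.*
- (d) *For every $q\in\mathsf{Flat}(S)$, the only current $\mu$ with $i(\mu,\alpha)=\ell_q(\alpha)$ for all $\alpha\in\Sigma$ is $L_q$.*

*Proof.* Under (a), two currents that agree on $\Sigma$ agree on $\mathcal S$, by continuity of $i$. So (c) and (d) follow from Theorem A(2) and Corollary B. Each implies (b), because $q\mapsto L_q$ is injective. That injectivity and the implication (b)⇒(a) are proved in [DLR]. ∎

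Nonpositively curved Riemannian metrics with cone angles greater than $2\pi$ have Liouville currents and are determined by their marked length spectra [Co]. So **any such metric with the same $\Sigma$-lengths as $q$, for a dense $\Sigma$, equals $q$ up to isotopy**. No assumption on its flatness, holonomy or area is needed. By a recent preprint of Martínez-Granado and Thurston [MT, Corollary B], the length function of every length metric on $S$ is $i(\mu,\cdot)$ for some current $\mu$. Hence any length metric with the same $\Sigma$-lengths as $q$ has the entire marked length spectrum of $q$.

A separate, shorter argument strengthens Loving's theorem in the same way.

**Theorem D.** *Let $\varphi$ be a nonpositively curved Euclidean cone metric on $S$ with finite holonomy. Its Liouville current is the only current $\mu$ with $i(\mu,\gamma)=\ell_\varphi(\gamma)$ for every cylinder curve $\gamma$ of $\varphi$.*

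**Example.** Corollary B fails for currents with atoms. Let $\alpha$ be a nonseparating simple curve in a one-holed torus with boundary $\beta$. Cutting along $\alpha$ gives a pair of pants with boundary $\alpha^+,\alpha^-,\beta$. Let $\gamma$ be the figure eight around $\alpha^+$ and $\beta$. A simple curve meets the pants in arcs with equally many endpoints on $\alpha^+$ and on $\alpha^-$, so no arc joins $\alpha^-$ to itself. Every other simple arc meets $\gamma$ as many times as it has endpoints on $\alpha^+\cup\beta$. Thus $\gamma\sim\alpha+\beta$.

**Method.** To prove A(1), we construct linear combinations of simple lengths that are nonnegative on all currents and detect only geodesics following a given simple geodesic for a long time. One is the Dehn twist comparison that [DLR] use to detect cylinders. The other comes from smoothing crossings, as in [MT]. They give a local comparison of $\mu$ and $\nu$ at two different scales (Proposition 5). The polynomial bound of Birman and Series [BS] then supplies scales at which this difference is harmless.

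## 2. Broken geodesics

The letter $c$ denotes positive constants that depend only on $S$ and may change from line to line. Let $\phi_t$ be the geodesic flow on $T^1\mathbb H^2$, which carries the Sasaki metric. Let $\rho(v,y)$ be the distance from $v$ to the set of unit tangent vectors of $y\in G$, and put
$$B(v,T)=\{y\in G:\rho(v,y)\le e^{-T}\}.$$
We use the following standard facts; see [Bo, CB] for background.

**(G1)** The map $\phi_t$ is $e^{|t|}$-Lipschitz. Hence $B(v,T+|t|)\subset B(\phi_tv,T)$.

**(G2)** The signed distance $h(t)$ from the base point of $\phi_tv$ to $y$ satisfies $\sinh h(t)=ae^t+be^{-t}$. The quantities $\rho(\phi_tv,y)$ and $|a|e^t+|b|e^{-t}$ are comparable when either is at most $1$. In particular, if $|h(\pm R)|\le\eta\le1$ and $R$ is bounded away from $0$, then $\rho(v,y)\le c\eta e^{-R}$.

**(G3)** If two disjoint geodesics pass within $\eta$ of each other, their tangent lines there are within $c\eta$.

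**(G4)** A current $\mu$ corresponds to a finite flow-invariant measure $\hat\mu$ on $T^1S$. We normalize it so that $i(\mu,\alpha)$ is the $\hat\mu$-integral of the number of crossings with $\alpha$ in unit time. Atoms of currents are lifts of closed geodesics. By Poincaré recurrence, a non-atomic current gives measure zero to the geodesics through a given point, and to the geodesics asymptotic to a given closed geodesic.

**Lemma 1.** *Let $b$ be a unit-speed broken geodesic in $\mathbb H^2$ whose turning angles sum to at most $\theta$ on each unit interval, where $\theta$ is small. Then $b$ is an embedded quasi-geodesic. For $s<s'$, possibly infinite, the geodesic through $b(s)$ and $b(s')$ is within $c\theta$ of every one-sided tangent vector of $b|_{[s,s']}$.*

*Proof.* Take $s,s'$ finite; the general case follows by a limit. Let $\psi(u)$ be the angle between $b'(u)$ and the direction pointing away from $b(s)$. On an edge $\psi'\le-\sin\psi$, and at a corner $\psi$ increases by at most the turning angle. So $\psi\le c\theta$, and the distance from $b(s)$ grows at rate at least $1/2$. The same estimate holds for the direction towards $b(s')$. The triangle $b(s)b(u)b(s')$ therefore has angle at least $\pi-c\theta$ at $b(u)$, and hyperbolic trigonometry gives the claim. ∎

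For $y\in G$, let $s_y$ equal $\pm\frac12$ on the two sides of $y$ and $0$ on $y$. Following [BIPP], set
$$d_\mu(p,p')=\int|s_y(p)-s_y(p')|\,d\mu(y).$$
This invariant pseudo-distance is additive along geodesics. For $p$ on the axis of $g\in\Gamma$ we have $d_\mu(p,gp)=i(\mu,g)$. Hence $d_\mu(p,g^mp)/m\to i(\mu,g)$ for every $p$.

For an oriented broken geodesic with edges $e_k=[p_k,p_{k+1}]$, put $\varepsilon_k(y)=s_y(p_{k+1})-s_y(p_k)$ and
$$W(e_k)=\{y:\ \varepsilon_k(y)\varepsilon_l(y)<0\text{ for some }l>k\}.$$
These are the geodesics that the path crosses at $e_k$ and later crosses back.

The *defect* of an essential closed broken geodesic $b$ on $S$ with $n$ edges is computed on a lift:
$$\operatorname{def}_b(\mu)=\sum_{k=0}^{n-1}d_\mu(p_k,p_{k+1})-i(\mu,b).$$

**Lemma 2.**

- (a) *For every current $\mu$,*
$$\tfrac13\sum_{k=0}^{n-1}\mu(W(e_k))\le\operatorname{def}_b(\mu)\le2\sum_{k=0}^{n-1}\mu(W(e_k)).$$
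- (b) *For any broken geodesic as in Lemma 1, every $y\in W(e_k)$ is within $c\theta$ of the final tangent vector of $e_k$.*

*Proof.* (a) Let
$$X_L(y)=\sum_{0\le k<L}|\varepsilon_k|-\Big|\sum_{0\le k<L}\varepsilon_k\Big| .$$
Then $\operatorname{def}_b(\mu)=\lim_m\frac1m\int X_{mn}\,d\mu$. Also $X_L$ is twice the smaller of the total positive and the total negative increment.

If $\varepsilon_k$ has sign opposite to the last nonzero increment, then $y\in W(e_k)$. So $X_L(y)\le2\,\#\{0\le k<L:y\in W(e_k)\}$, which gives the upper bound.

Define $W^D(e_k)$ by also requiring $l\le k+D$. Suppose $y\in W^D(e_k)$ for $r\ge1$ values of $k\in[0,L-D)$. Then at least $r+1$ increments are nonzero, and both signs occur. Thus $X_L(y)\ge\max(1,(r-1)/2)\ge r/3$. Integrate, let $L\to\infty$, and then let $D\to\infty$.

(b) The geodesic $y$ meets $e_k$ and a later edge. If it meets them at different points, apply Lemma 1. Otherwise it passes through $p_{k+1}$ with $p_k$ and $p_{k+2}$ on the same side, so it makes an angle at most $\theta$ with $e_k$. ∎

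## 3. Geodesics near a simple closed geodesic

**Lemma 3.** *Let $\mu\sim\nu$, and let $u$ be tangent to a lift $\tilde\alpha$ of a simple closed geodesic $\alpha$ of length $\ell$. For $T$ larger than a constant depending only on $S$,*
$$\nu_*\big(B(u,5(T+\ell))\big)\le48\sup_{|t|\le\ell}\mu\big(B(\phi_tu,T+1)\big).$$

*Proof.* Consider a geodesic at distance $D>0$ from $\tilde\alpha$. If its projection to $\tilde\alpha$ is longer than $\ell$, it crosses its own translate. Otherwise $\sinh D\ge1/\sinh(\ell/2)$, so $D\ge e^{-\ell/2}$. Consequently distinct lifts of $\alpha$ are at least $e^{-\ell/2}$ apart. By (G4), it also follows that $\nu_*$-almost every $y\in B(u,5(T+\ell))$ crosses $\tilde\alpha$.

Take $\tilde\alpha$ to be the imaginary axis. A crossing geodesic has endpoints $-e^{r}$ and $e^{r+w}$, and its acute crossing angle $\theta$ satisfies $\sin\theta=1/\cosh(w/2)$. Let $U$ be the set of crossing geodesics in $B(u,5(T+\ell))$ with $w>0$. We bound $\nu_*(U)$ by $24$ times the supremum. The case $w<0$ is symmetric.

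*Choice of a transverse curve.* Choose a simple closed geodesic $\beta$ with $k=i(\alpha,\beta)\in\{1,2\}$. We use the usual twisting estimates (cf. [Mi, §3]). The lifts of $\beta$ crossing $\tilde\alpha$ are disjoint and are permuted by translation along $\tilde\alpha$, so their values of $w$ differ by at most $\ell$. A lift of the $n$-th power of the Dehn twist $T_\alpha$ fixes the limit set of one complementary region adjacent to $\tilde\alpha$ and translates that of the other by $n\ell$. It therefore changes each $w$ by $n\ell$, with error at most $2\ell$. After twisting, we may assume that all these lifts have $w\in[4T,4T+6\ell]$. Their crossing angles then satisfy
$$e^{-2T-3\ell}\le\sin\theta\le2e^{-2T}.$$

Let $b_m$ be the broken geodesic that follows $\beta$ and, at each crossing, turns through the small angle and goes $m$ times around $\alpha$ before continuing. All the turns onto $\alpha$ have the same sense, so $b_m$ represents the simple curve $T_\alpha^{\pm m}\beta$. Its defect is
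$$\operatorname{def}_{b_m}(\mu)=i(\mu,\beta)+km\,i(\mu,\alpha)-i(\mu,T_\alpha^{\pm m}\beta),$$
which is the same for $\mu$ and $\nu$. There are at most four edges, so Lemma 2 gives
$$\operatorname{def}_{b_m}(\nu)\le8\sup_{|t|\le\ell}\mu(B(\phi_tu,T+1)).\tag{1}$$

*Lower bound.* Let a lift $\tilde\beta$ cross $\tilde\alpha$ at a point $p$ within $\ell$ of the base point of $u$. Orient $\tilde\alpha$ nearly parallel to $\tilde\beta$. Let $y\in U$ avoid $p$.

Near $p$, the geodesic $y$ is within $ce^{-5T-4\ell}$ of $\tilde\alpha$. The two points of $\tilde\beta$ at distance $e^{-\ell/2}$ from $p$ are at least $e^{-2T-7\ell/2}$ from $\tilde\alpha$. So $y$ crosses $\tilde\beta$ between these two points, on one of the two $\beta$-edges adjacent to $p$. Both $y$ and $\tilde\beta$ cross $\tilde\alpha$ in the same sense, so there are two cases.

- If $y$ crosses $\tilde\alpha$ after $p$, it crosses the $\beta$-edge $e$ ending at $p$. For large $m$ it also crosses the following $\alpha$-edge. So $y\in W(e)$.
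- If $y$ crosses $\tilde\alpha$ before $p$, then for large $m$ it crosses the $\alpha$-edge $e'$ ending at $p$. It also crosses the following $\beta$-edge. So $y\in W(e')$.

By (G4), Fatou's lemma and Lemma 2(a), $\nu_*(U)\le3\liminf_m\operatorname{def}_{b_m}(\nu)$. Now apply (1). ∎

## 4. Returns to a transversal

Let an embedded geodesic arc $x\subset S$ meet an embedded geodesic segment $I$ transversally, at interior points $z_0,\dots,z_M$ of $I$, listed in order along $x$.

Call a pair $(i,j)$ with $i<j$ *good* if $x$ crosses $I$ in the same direction at $z_i$ and $z_j$, and no $z_k$ with $i<k<j$ lies between them on $I$. The subarcs of $x$ and $I$ joining $z_i$ to $z_j$ then form a simple loop. The pair is *left-good* or *right-good* according as $z_j$ lies to the left or to the right of $x$ at $z_i$.

Picture $I$ as vertical, with an east side and a west side. The arcs of $x$ from $z_{k-1}$ to $z_k$ are disjoint in the surface cut along $I$. None is parallel into a side of $I$, since geodesics form no bigons. By an Euler characteristic count, they fall into a bounded number of bands of parallel arcs. Let $\omega_k$ be the oriented band containing the $k$-th arc.

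**Lemma 4.** *There is $M$, depending only on $S$, such that one of the following always holds.*

- (a) *There is a good pair $(i,i+p)$ such that the word $\omega_{i-5p+1}\cdots\omega_{i+5p}$ is defined and has period $p$.*
- (b) *There are a left-good pair $(i,j)$ and a right-good pair $(i',j')$ with $[i,j]\cap[i',j']\ne\emptyset$.*

*Proof.* Suppose there are counterexamples with $M\to\infty$. There are finitely many patterns in which the bands can be attached to $I$, so we may assume the pattern is fixed. Consider the bi-infinite words all of whose finite subwords occur in counterexamples. They form a nonempty subshift. Choose a minimal subshift $\Omega$ in it. After renaming the sides if necessary, eastward crossings occur in $\Omega$.

The *eastward itinerary* $E_k$ of the $k$-th crossing is $\omega_{k+1}\omega_{k+2}\cdots$ if that crossing is eastward, and $\bar\omega_k\bar\omega_{k-1}\cdots$ otherwise. Here a bar denotes reversal. Two strands following the same bands keep their left–right order. So there is a lexicographic order, depending only on the pattern, with this property: if two itineraries in a counterexample differ before either ends, the larger one belongs to the higher point of $I$. Any finitely many strict inequalities between itineraries of $\omega\in\Omega$ therefore hold for the corresponding points in some counterexample.

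Suppose crossing $0$ of $\omega$ is eastward and $E_k=E_0$ for some $k>0$. If crossing $k$ were westward, the word $\omega_1\cdots\omega_k$ would equal its own reverse. This is impossible, because no letter equals its reverse and no letter is followed by its reverse. So crossing $k$ is eastward, and by minimality $\omega$ has period $k$.

*Case 1: $\Omega$ is periodic, with least period $p$.* Let crossing $0$ be eastward. Then $E_p=E_0$, and $E_k\ne E_0$ for $0<k<p$. In a counterexample containing a long piece of $\omega$, each such $z_k$ lies on the same side of $z_0$ as of $z_p$. Thus (a) holds, a contradiction.

*Case 2: $\Omega$ is not periodic.* The itineraries $E_0(\omega)$, for $\omega\in\Omega$ with crossing $0$ eastward, form an uncountable subset of an ordered Cantor set. So one of them is an accumulation point of this subset from both sides. Fix the corresponding $\omega$. Its forward orbit is dense in $\Omega$. Hence the $E_k$ with $k>0$ accumulate on $E_0$ from both sides, and none equals $E_0$.

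In a counterexample, call $k>0$ an *upper record* if $z_k$ is above $z_0$ and no $z_l$ with $0<l<k$ lies between them. Define lower records in the same way. By the previous paragraph, after reindexing some counterexample, there are $0=n_0<n_1<n_2<n_3<n_4$ such that each interval $(n_a,n_{a+1}]$ contains both an upper and a lower record.

Let $j_1<\dots<j_r$ be the upper records up to $n_4$. If $j_a$ is eastward, then $(0,j_a)$ is left-good. If $j_a$ and $j_{a+1}$ are both westward, then $(j_a,j_{a+1})$ is left-good. So left-good intervals cover $[j_1,j_r]$, except possibly for the open interval between the last eastward record and the next record. That interval contains at most one of $n_1,n_2,n_3$.

In the same way, right-good intervals cover at least two of $n_1,n_2,n_3$. One of these three indices is therefore covered by both kinds. Thus (b) holds, a contradiction. ∎

## 5. The local comparison

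**Proposition 5.** *There are an integer $C$ and a number $T_0$, depending only on $S$, with the following property. If $\mu\sim\nu$, if $v$ is tangent to a non-closed simple geodesic, and if $T\ge T_0$, then*
$$\nu_*(B(v,CT))\le C\sup_{|t|\le CT}\mu(B(\phi_tv,T)).$$

*Proof.* Let $\tilde x$ be the geodesic with $\tilde x'(0)=v$, and let $x$ be its projection to $S$. Put $\delta=e^{-6T}$, and take $M$ from Lemma 4.

**Step 1: a short transversal with many returns.** The closure of $x$ lies in a maximal geodesic lamination. This lamination has area zero, and its complement consists of a fixed number of ideal triangles. In an ideal triangle, the $\delta$-neighbourhood of the boundary has area at most $c\delta\log(1/\delta)$. So the $\delta$-neighbourhood of $x$ has area at most $c\delta T$ (cf. [Th]).

The discs of radius $\delta/10$ about the points $x(k\delta)$, for integers $k$ with $1\le k\delta\le C_1T-1$, have total area at least $C_1\delta T/c$. If $C_1=C_1(S)$ is large, some point lies in $M+1$ of them. Their centres are within $\delta/5$ of each other, so the corresponding times differ by at least half the systole.

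Let $I$ be a segment of length about $2\delta$, perpendicular to $x$ and centred at one of these centres, with endpoints off $x$. By (G3), $x$ crosses $I$ near each of the centres, and all its crossings with $I$ are nearly perpendicular. We obtain consecutive crossing times $0\le t_0<\dots<t_M\le C_1T$, to which Lemma 4 applies.

**Step 2: closing up a good pair.** Let $(i,j)$ be good, and let $\tilde I$ be the lift of $I$ through $\tilde x(t_i)$. Define $g\in\Gamma$ by $\tilde x(t_j)\in g\tilde I$. Then $g$ represents a simple closed geodesic $A$, of length at most $2C_1T$.

By (G3), the translates of the segment $[\tilde x(t_i),g\tilde x(t_i)]$ under powers of $g$ form a broken geodesic with turning angles at most $c\delta$. By Lemma 1, the axis $\tilde A$ of $g$ satisfies
$$\rho(\phi_tv,\tilde A)\le c\delta\qquad(t_i\le t\le t_j).\tag{2}$$
Moreover, every tangent vector of $A$ is within $c\delta$ of $x'(t)$ for some such $t$.

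If the pair is left-good, then $g^{-1}\tilde x$ is disjoint from $\tilde x$, lies on its left, and is oriented the same way. So $g^{-1}$ maps the left half-plane of $\tilde x$ into itself. The repelling endpoint of $\tilde A$ therefore lies in the closure of the left half-plane, and the attracting endpoint lies in the closure of the right one. For a right-good pair the sides are exchanged.

**Step 3: the periodic case.** Put $C_2=16+20C_1$, and consider the following condition.

> **(P)** Some simple closed geodesic of length $\ell\le2C_1T$ has a lift in $B(\phi_tv,\,5(T+\ell)+1)$, for some $|t|\le(C_1+C_2)T$.

Suppose (P) holds, and let $u$ be the tangent vector of this lift nearest to $\phi_tv$. By (G1), for $C$ large,
$$B(v,CT)\subset B(u,5(T+\ell)),\qquad B(\phi_su,T+1)\subset B(\phi_{t+s}v,T)\quad(|s|\le\ell).$$
The proposition then follows from Lemma 3.

In case (a) of Lemma 4, $\tilde x$ meets $g^5\tilde I$ and $g^{-5}\tilde I$, and both are within $c\delta$ of $\tilde A$. By (G2), $\rho(\phi_{t_i}v,\tilde A)\le c\delta e^{-5\ell(A)}$, so (P) holds.

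From now on we assume that (P) fails. Case (b) of Lemma 4 then holds.

**Step 4: two curves crossing $x$ in opposite senses.** Let $A$ and $A'$ come from the left-good and right-good pairs, with axes $\tilde A$ and $\tilde A'$. Let $t_*$ be a time in both time intervals. By (2) and the failure of (P),
$$\ell(A),\ \ell(A')\ge T/6.\tag{3}$$

Write $ae^s+be^{-s}$ for the hyperbolic sine of the signed distance from $\tilde x(t_*+s)$ to $\tilde A$. By (2), $|a|+|b|\le c\delta$. If $|a|<e^{-C_2T}$, then at $s=5(T+\ell(A))$ we would have $|a|e^s+|b|e^{-s}\le c\delta e^{-s}$, which gives (P). The same argument applies to $b$. Hence $|a|,|b|\ge e^{-C_2T}$, and likewise for $\tilde A'$.

Let $J=[t_*-C_2T-1,\ t_*+C_2T+1]$. The two endpoints of $\tilde x(J)$ are at distance at least $1$ from both axes. Together with Step 2, this shows that $\tilde A$ crosses $\tilde x(J)$ from left to right, and that $\tilde A'$ crosses it from right to left.

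For $C$ large, every $y\in B(v,CT)$ satisfies $\rho(\phi_tv,y)\le\delta$ for all $t\in J$. So $\tilde A$ and $\tilde A'$ also cross $y$ in opposite senses, at points $P$ and $Q$ within this window.

Near $\tilde x(t_*)$, the oriented tangent vectors of $\tilde A$, $\tilde A'$ and $y$ are within $c\delta$ of one another. Hence the endpoints of the two axes link. The axes meet at a point $O$, where their oriented directions make an angle at most $c\delta$. If $O\notin y$, then $O$ comes after the crossing with $y$ on one axis and before it on the other. Therefore
$$\angle POQ\ge\pi-c\delta,\qquad |OP|,\,|OQ|\le|PQ|\le2C_2T+3.\tag{4}$$

**Step 5: smoothing.** The curves $A$ and $A'$ are distinct, since they are simple and cross. They are homotopic to embedded cycles in the graph $I\cup x([t_0,t_M])$, so $i(A,A')\le M+1$. By Step 2 and (G3), all their crossing angles are at most $c\delta$.

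At each crossing, join the two half-edges that bound each obtuse sector. This turns $A\cup A'$ into closed broken geodesics $b_1,\dots,b_r$, which we orient arbitrarily. They have at most $2(M+1)$ edges in total, and turning angles at most $c\delta$. Each becomes embedded after a small perturbation. Each is essential, since a closed polygon in $\mathbb H^2$ has total turning at least $2\pi$. Thus
$$\Phi(\mu):=\sum_j\operatorname{def}_{b_j}(\mu)=i(\mu,A)+i(\mu,A')-\sum_ji(\mu,b_j)$$
involves only simple curves, and $\Phi(\mu)=\Phi(\nu)$. By Lemma 2 and Step 2,
$$\Phi(\nu)=\Phi(\mu)\le4(M+1)\sup_{0\le t\le C_1T}\mu(B(\phi_tv,T)).\tag{5}$$

**Step 6: the lower bound.** Let $y\in B(v,CT)$ avoid all crossing points of lifts of $A$ and $A'$. By (G4), this excludes a $\nu_*$-null set. We claim that $y\in W(e)$ for some lifted edge $e$ meeting the triangle $POQ$.

View $y$ as horizontal, with $O$ above it. By (4), the triangle lies within $c\delta$ of $y$, and hence within $c\delta$ of $\tilde x$. By Step 2 and (G3), every lift of $A$ or $A'$ is nearly horizontal inside the triangle.

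Move along the base of the triangle from left to right. The first lift we meet is rising and the last is falling. So there are consecutive crossing points $P'$ and $Q'$ at which the lifts rise and fall respectively. The lifts cut the triangle into convex cells; consider the cell with base $P'Q'$. Its base angles are acute, so the rest of its boundary is a graph over the base, made of nearly horizontal edges. All the corners of this graph are obtuse. The graph is therefore part of a single lift of some $b_j$. That lift crosses $y$ in opposite senses at $P'$ and $Q'$, which proves the claim.

By (4), as $y$ varies, all the triangles $POQ$ lie in two fixed triangles. Each of these has vertex $O$ and two sides of length $2C_2T+3$ along $\tilde A$ and $\tilde A'$. Any lift meeting such a triangle meets one of those two sides. By (3) and the bound $i(A,A')\le M+1$, the number of such lifts is bounded in terms of $S$. Two lifts cross at most once, so the number of lifted edges meeting the two triangles is at most some $N=N(S)$. Lemma 2(a) now gives
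$$\nu_*(B(v,CT))\le3N\,\Phi(\nu).$$
Together with (5), this proves the proposition. ∎

## 6. Proof of Theorem A(1)

Subtract the common part $\mu\wedge\nu$ from both currents. We may then assume that $\mu$ and $\nu$ are mutually singular. By symmetry it is enough to show that $\lambda:=\nu_*$ vanishes. Suppose it does not, and rescale so that $\hat\lambda$ is a probability measure. Define
$$H(T)=\int_{T^1S}-\log\lambda(B(v,T))\,d\hat\lambda(v).$$

**Claim.** There is $d$ such that $H(T)\le d\log T+c$ for large $T$.

We use the counting argument of [BS]. Fix a triangulation of $S$ by small geodesic triangles. By (G4), the geodesic of $\hat\lambda$-almost every $v$ avoids the vertices. Extend its segment over $[-2T,2T]$ to the next edge at both ends. The result is an embedded normal arc with at most $cT$ pieces.

Up to normal isotopy, this arc is determined by the number of pieces cutting off each corner, together with the positions of its two endpoints among its intersections with the edges. Record also its orientation and the piece containing the base point of $v$. This partitions almost all of $T^1S$ into at most $T^d$ types.

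Two vectors of the same type have lifts whose geodesics pass through the same long sequence of triangles. By (G2), the geodesic of one lies in the set $B(\cdot,T)$ of the other. So the type of $v$ has $\hat\lambda$-measure at most $c\,\lambda(B(v,T))$. A partition into at most $T^d$ sets has entropy at most $d\log T$, and the claim follows.

Take $C$ from Proposition 5. By the claim, there is a sequence $T\to\infty$ along which
$$H(6CT)-H(T)\le(d+1)\log(6C).$$
Put $v_j=\phi_{jT}v$ for integers $|j|\le3C$. By flow invariance and Markov's inequality, there is a constant $K$ with the following property. For each $T$ in the sequence, a set of $v$ of measure at least $1/2$ satisfies
$$\lambda(B(v_j,T))\le K\,\lambda(B(v_j,6CT))\le K\,\lambda(B(v,3CT))\quad\text{for all }|j|\le3C.\tag{6}$$
The second inequality is (G1).

In local coordinates on $G$, the set $B(v,T)$ lies between two discs centred at the geodesic of $v$, with radii comparable to $e^{-T}$. Since $\mu\perp\lambda$, the Lebesgue–Besicovitch differentiation theorem gives
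$$\frac{\mu(B(v,2T))}{\lambda(B(v,T))}\longrightarrow0\qquad\text{for }\hat\lambda\text{-almost every }v.$$
By flow invariance, the set of $v$ satisfying
$$\mu(B(v_j,2T))\le\frac{\lambda(B(v_j,T))}{2CK}\quad\text{for all }|j|\le3C\tag{7}$$
has measure tending to $1$.

For a large $T$ in the sequence, choose $v$ tangent to a non-closed simple geodesic, satisfying (6), (7) and $\lambda(B(v,3CT))>0$. Proposition 5 at scale $3T$, followed by (G1), gives
$$\lambda(B(v,3CT))\le C\max_j\mu(B(v_j,2T))\le\tfrac12\,\lambda(B(v,3CT)).$$
This is a contradiction. ∎

## 7. Proof of Theorem A(2)

By part (1), $\mu-\nu=\sum_{\gamma\in\mathcal S}c_\gamma\gamma$ with $\sum|c_\gamma|\ell(\gamma)<\infty$. By continuity, $\sum c_\gamma\, i(\gamma,F)=0$ for every measured foliation $F$.

For a quadratic differential $q$ we have
$$i(\gamma,F_\theta)=\sum_s|s|\,|\sin(\theta-\theta_s)|,$$
where $s$ runs over the segments of a $q$-geodesic representing $\gamma$, and $\theta_s$ is the direction of $s$ [DLR, §2]. Let $h_q(\gamma)$ be the total length of the horizontal segments. Compare the one-sided derivatives at $\theta=0$. By dominated convergence, $\sum c_\gamma h_q(\gamma)=0$. So it is enough to find, for each $\alpha\in\mathcal S$, a differential $q$ for which $\alpha$ is the only simple curve with $h_q>0$.

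**Construction.** Let $Y$ be a component of $S\setminus\alpha$.

- If $Y$ is not a one-holed torus, collapse each boundary circle to a point. By Riemann–Roch there is a quadratic differential with simple poles exactly at these points. Rotate it so that it has no horizontal saddle connection. Slit it along the horizontal segment of length $1$ issuing from each pole. Each slit opens into a boundary loop of length $2$ with one singular point, of interior angle $2\pi$.
- If $Y$ is a one-holed torus, take a flat torus with irrational horizontal direction, and cut a horizontal slit of length $1$.

Join the two boundary circles by a horizontal cylinder with core $\alpha$. This defines $q$. All its horizontal saddle connections lie on the boundary of this cylinder, and there is no other horizontal cylinder.

Suppose the geodesic of a simple curve $\gamma\ne\alpha$ has a horizontal segment. Consider a maximal run of $\gamma$ along one boundary circle of the cylinder.

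**The run starts and ends at the same singular point $z$.** Parametrize the directions at $z$ outside the cylinder by $[0,2\pi]$, so that the run leaves along direction $0$ and returns along direction $2\pi$. A geodesic makes angles of at least $\pi$ on both sides, and direction $\pi$ is not a saddle connection. So $\gamma$ enters the run from a direction in $(\pi,2\pi)$, and leaves it in a direction in $(0,\pi)$. These two passages through $z$ cross. In the CAT(0) universal cover they give two lifts of $\gamma$ with linked endpoints. This contradicts simplicity.

**The run joins the two tips of the slit in a torus $Y$.** The same angle condition shows that $\gamma$ arrives from below and leaves downwards, or arrives from above and leaves upwards. So one component of $\gamma\setminus\alpha$ crosses nonsingular horizontal leaves of the torus in both senses. In the universal cover a geodesic crosses each such leaf at most once. These signed crossings therefore persist under proper homotopy of that component in $Y$.

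However, every essential simple arc or nonperipheral simple curve in a one-holed torus has a representative that crosses all leaves in the same sense. To see this, shrink the slit by a leaf-preserving homeomorphism and use a straight representative of rational slope. This is again a contradiction.

Hence $c_\alpha=0$ for every $\alpha$. ∎

## 8. Proof of Theorem A(3)

Let $v$, based at $p\in\mathbb H^2$, be tangent to a non-simple geodesic. Simple geodesics form a closed set, so some $B(v,T)$ contains none of them.

Let $D\subset T^1S$ be a cross-section to the flow through the image of $v$, of small diameter $\eta$. Let $R$ be its first return map and $r$ its return time. For $w\in D$ that returns, close up the return segment by short arcs to the image of $p$. This gives an element $g(w)\in\Gamma$ with $\ell(g(w))\le2r(w)$.

The geodesic loop at $p$ representing $g(w)$ has initial and final tangent vectors within $c\eta$ of $v$. Take $\eta$ small. By Lemma 2(b), for any concatenation of such loops, the sets $W(e)$ contain no simple geodesic. So for every $\alpha\in\mathcal S$, the pseudo-distance $d_\alpha$ is additive along every such concatenation. This gives $i(\alpha,g(w))=d_\alpha(p,g(w)p)$, and
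$$\sum_{k=0}^{n-1}i\big(\alpha,g(R^kw)\big)=d_\alpha\big(p,\ g(w)g(Rw)\cdots g(R^{n-1}w)\,p\big).\tag{8}$$
Up to an error bounded independently of $n$ and $w$, the right side is the number of crossings of $\alpha$ by the orbit of $w$ before its $n$-th return.

Countably many such sections $D_1,D_2,\dots$ meet all non-simple orbits. Let $E_j$ be the union of the orbits that meet $D_j$ and no earlier section. Then $\hat\mu|_{E_j}$ is the suspension of a finite $R$-invariant measure $m_j$ on $D_j$. Integrate (8) against $m_j$, divide by $n$, and let $n\to\infty$. We find that $\int i(\alpha,g(w))\,dm_j$ is the integral of the number of crossings with $\alpha$ during one return. By (G4), this is the contribution of $E_j$ to $i(\mu,\alpha)$.

Let $[g]$ be the current of the closed curve $g$, and put
$$\kappa_0=\sum_j\int[g(w)]\,dm_j(w).$$
This is a countable positive combination of closed curves. Its total length is at most $2\hat\mu(T^1S)$, so it is a current. It has the same intersection numbers with simple curves as the non-simple part of $\mu$. Adding the atoms of $\mu$ on simple closed geodesics gives $\kappa$. ∎

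## 9. Proof of Theorem D

Normalize the area to $1$. Let $k$ be the order of the holonomy group, and let $S'\to S$ be the branched cover on which $\varphi$ becomes a translation surface. We use two theorems. Directions of cylinders on $S'$ are dense (Masur [Ma]). Almost every directional flow on $S'$ is uniquely ergodic (Kerckhoff–Masur–Smillie [KMS]). Call a direction *generic* if it is uniquely ergodic and contains no saddle connection.

Let $\mathcal G$ be the compact space of unit-speed local geodesics $\mathbb R\to(S,\varphi)$. We consider finite measures $M$ on $\mathcal G$ that are invariant under time translation and time reversal. Such an $M$ determines two objects, both linearly and continuously.

- Passing to endpoints in the universal cover gives a current $[M]$.
- The direction at time $0$ is defined modulo $2\pi/k$. Spreading its distribution evenly over the $k$ possible values gives a $\pi$-periodic measure $m_M$ on $\mathbb R/2\pi\mathbb Z$. Continuity follows by averaging over a unit time interval, since a geodesic spends zero time at cone points.

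Let $M_\theta$ be the probability measure given by area on $S'$ and the directions $\theta$ and $\theta+\pi$. The currents $[M_\theta]$ are, up to normalization, the multi-foliations of [PS]. Computing the flux across each segment of a closed geodesic gives
$$i([M_\theta],[M])=\int|\sin(\theta-t)|\,dm_M(t)\tag{9}$$
when $M$ is carried by a closed geodesic. By continuity, (9) holds for limits of such measures. Weighted closed curves are dense in the space of currents [Bo], and their $\varphi$-lengths stay bounded along convergent sequences. So $\mu=[M]$ for some such limit $M$.

We need one observation. Suppose $m_N$ gives zero mass to the countably many saddle connection directions. Then $N$-almost every geodesic contains no saddle connection, so it meets cone points at most once. By recurrence, almost every geodesic meets none, and so has constant direction. If $m_N$ is carried by generic directions, disintegration and unique ergodicity give
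$$N=\int M_\theta\,dm_N(\theta).\tag{10}$$

Let $\theta$ be generic, and choose cylinder curves $\gamma_n$ whose directions tend to $\theta$. By (10), their normalized length measures converge to $M_\theta$. The hypothesis on $\mu$ then gives $i(\mu,[M_\theta])=1$. By (9) and continuity,
$$\int|\sin(\theta-t)|\,dm_M(t)=1\qquad\text{for all }\theta.$$
Apply $\partial_\theta^2+1$, which sends $|\sin\theta|$ to twice the sum of the Dirac masses at $0$ and $\pi$. We get $m_M=\frac14\,d\theta$. By (10),
$$\mu=\tfrac14\int_0^{2\pi}[M_\theta]\,d\theta .$$
So only one current satisfies the hypothesis, and the Liouville current of $\varphi$ [BL] satisfies it. ∎

## 10. Punctured surfaces and scope

As in [DLR], replace punctures by geodesic boundary components, and use currents carried by geodesics that stay in the resulting compact surface $S$. Assume that $S$ is not a pair of pants. **Theorem A(1) holds in this setting.**

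To see this, run §§2–6 on the double of $S$. We only need to check that the curves on which $\mu$ and $\nu$ are compared lie in $S$. By convexity, the loops of good pairs lie in $S$ when $\delta$ is small. So $A$, $A'$ and their smoothing lie in $S$. In Lemma 3, if $\alpha$ is not peripheral, then $\beta$ can be chosen in $S$. If $\alpha$ is peripheral, the left side of the inequality is zero, because no geodesic in $S$ crosses $\alpha$.

Consequently, if $\Sigma$ is dense in $\mathcal{PMF}$, any current with the same $\Sigma$-lengths as $q\in\mathsf{Flat}(S)$ equals $L_q$ plus a nonnegative combination of boundary curves. This ambiguity is unavoidable, since boundary curves have zero intersection with every closed curve.

The other statements are proved here for closed surfaces only. We do not decide whether simple curves distinguish $k$-differential metrics from one another when $k\ge3$.
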